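\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Pro}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dbl}{\mathrm{Dbl}}

\title{Good universal codes by repeated doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapman, Dinur and Lubotzky proved that every group of rank $k$ contains a multi-set of $O(k)$ elements, a constant fraction of which lies outside any given proper subgroup. Their proof adapts Spielman's recursive codes and rests on lossless expanders.

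We give a one-page proof that uses no expanders and no induction on the rank. Starting from copies of the identity, we repeatedly double a list of words by adding, for each word, its product with a sparse random word. The analysis is a single application of Hoeffding's inequality. The resulting words have length linear in $k$, which answers a question of the same authors. The doubling step also yields the explicit form of their theorem, with ordinary expanders in place of lossless ones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a group generated by $k\geq 1$ elements. For a finite multi-set $A$ in $G$ and a subgroup $H\leq G$, write
\[
\delta_H(A)=1-\frac{|A\cap H|}{|A|}\qquad\textrm{and}\qquad \delta(A;G)=\inf_{H\lneq G}\delta_H(A),
\]
where elements are counted with multiplicity. The number $\delta(A;G)$ is the \emph{detection probability} of $A$. We write $L(A)$ for the largest length of an element of $A$ with respect to the given generators. Our purpose is to give a short proof of the following result.

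\begin{thm}[Main Theorem, {\cite[Theorem 1.1]{CDL}}]\label{thm:main}
For some absolute constants $C_0>1$ and $\delta_0>0$, in every group $G$ of rank $k$ one can find a multi-set $A$ such that
\[
|A|\leq C_0\cdot k\quad\textrm{and}\quad \delta(A;G)\geq\delta_0.
\]
\end{thm}

Such an $A$ still generates $G$ after less than a $\delta_0$-fraction of it is deleted. It also lets one test whether a subgroup is proper with a single membership query. For $G=\mathbb{F}_p^k$ it is the set of columns of a generator matrix of a good linear code, and so these multi-sets are called good \emph{universal codes}.

Unlike the case of $\mathbb{F}_p^k$, independent sampling does not prove the theorem. Best and Lubotzky \cite{BL} showed that, with high probability, linearly many uniformly random subwords of $x_1x_2\cdots x_k$ do not even generate the free group on $x_1,\dots,x_k$. The only proof of Theorem \ref{thm:main} that we know of is the original one \cite[Section 3.4]{CDL}. Following Spielman \cite{Spi}, it passes from rank $k$ to rank $2k$ by placing a code between two lossless expanders. These expanders are obtained either by a probabilistic argument or from explicit constructions such as \cite{CRVW}.

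\subsection*{Our results}
We prove Theorem \ref{thm:main} in the following form.

\begin{thm}[Good universal codes with linear word length]\label{thm:linear}
Every group $G$ generated by $k$ elements has a multi-subset $A$ with $|A|\leq 10^4k$, $\delta(A;G)\geq 1/64$ and $L(A)\leq 3k$.
\end{thm}

The construction is as follows. Begin with about $2^{11}\sqrt k$ copies of the identity, and with $p=1/2$. For every word $a$ in the list, append a word $az$, where $z$ is a fresh random subword of $x_1\cdots x_k$ that retains each letter with probability $p$. Divide $p$ by $4$, and repeat until a round with $p\leq 1/(2k)$ has been performed.

The bound on $L(A)$ answers \cite[Problem 7.3]{CDL}. For free groups it is optimal up to the constant \cite[Proposition 6.1]{CDL}.

The Main Theorem also has an explicit version, and we recover it as well. Here \emph{explicit} means that a deterministic algorithm writes down the words in time polynomial in $k$.

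\begin{thm}[Explicit good universal codes, {\cite[Theorem 1.8]{CDL}}]\label{thm:explicit}
Every group $G$ generated by $k$ elements has an explicit multi-subset $A$ with $|A|\leq 8k$, $\delta(A;G)=\Omega(1)$ and $L(A)={\rm poly}(k)$.
\end{thm}

In both theorems $A$ is a list of words in the generators, and the list depends only on $k$. The table compares the two proofs.

\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Where proved & $|A|$ & $\delta(A;G)$ & $L(A)$ & Explicit? & Expanders used\\
\hline\hline
\cite{CDL} & $8k$ & $2^{-130}$ & $O(k^{10})$ & No & random lossless\\
Theorem \ref{thm:linear} & $10^4k$ & $1/64$ & $3k$ & No & none\\
\hline
\cite{CDL} & $8k$ & $\Omega(1)$ & ${\rm poly}(k)$ & Yes & explicit lossless\\
Theorem \ref{thm:explicit} & $8k$ & $\Omega(1)$ & ${\rm poly}(k)$ & Yes & Margulis graphs\\
\hline
\end{tabular}
\end{center}

\begin{rem}[Earlier work]
Observation \ref{obs:one} is taken from \cite{CDL}. So is the idea of using random subwords at geometrically spaced densities, with a union bound over the possible sets of generators outside $H$. In \cite[Section 3.2]{CDL} the words of the different densities are placed side by side, and this loses a factor of $\log k$. Over $\mathbb{F}_2$, G\'al, Hansen, Kouck\'y, Pudl\'ak and Viola \cite{GHKPV} also use one layer of sparse checks for each range of weights. They merge the layers by independent random sums, and use that there are only finitely many messages.

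What we add is a way to merge the layers that works for all subgroups at once (Lemma \ref{lem:doubling}). It is an iterated non-commutative form of Plotkin's $(u\,|\,u+v)$ construction \cite{Plo}, and its proof uses a pairing like the one behind the universal Hadamard code \cite[Theorem 3.3]{CDL}. In Section \ref{sec:explicit}, repeated compression comes from \cite{Spi}. Placing a constant size gadget at each vertex of an expander is the method of \cite{Tan,SS,AC}.
\end{rem}

\subsection*{Structure of the paper}
Sections \ref{sec:doubling} and \ref{sec:random} contain the whole proof of the Main Theorem. Section \ref{sec:length} bounds the word length and so completes Theorem \ref{thm:linear}. Theorem \ref{thm:explicit} is proved in Section \ref{sec:explicit}, and Section \ref{sec:open} lists two open problems.

\section{Universal codes}\label{sec:universal}

We order our multi-sets and treat them as tuples. If $W$ is a tuple of words in $x_1,\dots,x_k$ and $\vec g\in G^k$, then $W(\vec g)$ is the tuple in $G$ obtained by substitution. For $h,h'\in H$ we have $hgh'\in H$ if and only if $g\in H$. This gives the only fact about groups that we need.

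\begin{obs}\label{obs:one}
A product with no factor outside $H$ lies in $H$. A product with exactly one factor outside $H$ lies outside $H$.
\end{obs}

\subsection{Doubling}\label{sec:doubling}
Let $Z_0,\dots,Z_t$ be tuples in a group, with $|Z_j|=2^jm$. Define
\[
A_0=(\underbrace{1,\dots,1}_{m}),\qquad A_{j+1}=(A_j,\ A_jZ_j),
\]
where $A_jZ_j$ is the entrywise product. We denote the last tuple $A_{t+1}$ by $\Dbl(Z_0,\dots,Z_t)$. It has $2^{t+1}m$ entries, and each of them is a product of at most one entry from each $Z_j$.

\begin{lem}\label{lem:doubling}
For every subgroup $H$ and every $0\leq j\leq t$,
\[
\delta_H\big(\Dbl(Z_0,\dots,Z_t)\big)\geq\frac12\Big(\delta_H(Z_j)-\sum_{i>j}\delta_H(Z_i)\Big).
\]
\end{lem}

\begin{proof}
The tuple $A_{i+1}$ consists of the pairs $(a,az)$, where $a$ and $z$ are corresponding entries of $A_i$ and $Z_i$. If $z\notin H$, then at least one member of the pair is outside $H$. If $z\in H$ and $a\notin H$, then both are. Averaging over the pairs,
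\[
\delta_H(A_{i+1})\geq\tfrac12\delta_H(Z_i)\qquad\textrm{and}\qquad \delta_H(A_{i+1})\geq\delta_H(A_i)-\tfrac12\delta_H(Z_i).
\]
Use the first inequality for $i=j$ and the second for every $i>j$.
\end{proof}

Note that $Z_0,\dots,Z_{j-1}$ do not appear in the bound. We may therefore ignore all words that are too dense for Observation \ref{obs:one} to say anything about them.

\subsection{A randomized construction}\label{sec:random}

\begin{fact}[Hoeffding's inequality, {\cite[Theorem 2]{Hoe}}]\label{fact:hoeffding}
Let $X$ be a sum of independent random variables that take values in intervals of lengths $c_1,c_2,\dots,c_n$. Then for every $\lambda>0$,
\[
\Pro[X\leq \Ex X-\lambda]\leq\exp\Big(-2\lambda^2\big/\textstyle\sum c_i^2\Big).
\]
\end{fact}

\begin{prop}\label{prop:random}
Let $k\geq1$ and $t\geq0$, and put $m=\lceil 2^{11}\sqrt k\rceil$. There is a tuple $W$ of $2^{t+1}m$ words in $x_1,\dots,x_k$ with the following property. If $H\leq G$ are groups, and $\vec g\in G^k$ has at least one and at most $4^t$ entries outside $H$, then $\delta_H(W(\vec g))\geq 1/64$.
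\end{prop}

\begin{proof}
For $0\leq j\leq t$, let $Z_j$ consist of $2^jm$ random words. Each is obtained from $x_1x_2\cdots x_k$ by retaining every letter with probability $p_j=\frac12\cdot 4^{-j}$, and all choices are independent. Put $W=\Dbl(Z_0,\dots,Z_t)$.

Let $S$ be a set of $s$ letters, where $1\leq s\leq 4^t$. Let $j\geq 0$ be minimal with $s\leq 4^j$, so that $y=sp_j$ lies in $[\frac18,\frac12]$. Let $u_j$ be the fraction of the words of $Z_j$ with exactly one letter from $S$, and let $v_i$ be the fraction of the words of $Z_i$ with at least one letter from $S$. Set
\[
X_S=u_j-\sum_{i>j}v_i.
\]
If $S=\{x_r\mid g_r\notin H\}$, then $\delta_H(W(\vec g))\geq X_S/2$ by Observation \ref{obs:one} and Lemma \ref{lem:doubling}. So it is enough to find an outcome in which $X_S\geq 1/32$ for all $S$.

We have $\Ex u_j=sp_j(1-p_j)^{s-1}\geq y(1-y)$ and $\Ex v_i\leq sp_i=4^{j-i}y$. Hence
\[
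\Ex X_S\geq y(1-y)-\frac y3>\frac1{16},
\]
since the middle expression is concave and equals $\frac{13}{192}$ and $\frac1{12}$ at the endpoints $y=\frac18,\frac12$. Each word of $Z_i$ with $i\geq j$ contributes to $X_S$ an independent summand in an interval of length $1/(2^im)$. The squares of these lengths add up to $\sum_{i\geq j}1/(2^im)<2/(2^jm)$. By Fact \ref{fact:hoeffding},
\[
\Pro\Big[X_S<\frac1{32}\Big]\leq\exp\Big(-\frac{2^jm}{2^{10}}\Big)\leq e^{-2\sqrt{sk}}.
\]
Finally, $\ln x\leq 2\sqrt x-2$ gives $\binom ks\leq (ek/s)^s\leq e^{2\sqrt{sk}-s}$. Therefore
\begin{equation}\label{eq:failure}
\Pro\Big[\exists S\colon X_S<\frac1{32}\Big]\leq\sum_{s\geq1}e^{-s}<0.6.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\vec g\in G^k$ generate $G$, let $t\geq 0$ be minimal with $4^t\geq k$, and put $A=W(\vec g)$. Every proper subgroup misses an entry of $\vec g$, so $\delta(A;G)\geq1/64$. Moreover, $|A|=2^{t+1}m<4\sqrt k\cdot 2049\sqrt k<10^4k$.
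\end{proof}

\subsection{Word length}\label{sec:length}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Keep the same $t$. It remains to check that $W$ can be chosen with all its words of length at most $3k$. If $k\leq16$ this is automatic, since $t\leq 2$ and each word has at most $(t+1)k$ letters.

Let $k>16$. The number $\ell$ of letters in a given word of $W$ is a sum of independent indicators, at most $k$ of them with mean $p_j$ for each $j$. Thus
\[
\Ex\, 2^\ell\leq\prod_j(1+p_j)^k\leq e^{2k/3}<2^k,
\]
and $\Pro[\ell>3k]\leq 4^{-k}$ by Markov's inequality. So the probability that some word is too long is at most $10^4k\cdot4^{-k}<0.01$. Together with \eqref{eq:failure}, this leaves a positive probability of success.
\end{proof}

\section{Explicit universal codes}\label{sec:explicit}

Lemma \ref{lem:doubling} asks for a sequence of tuples in which, read from the longest to the shortest, $\delta_H$ grows geometrically until it reaches a constant. To get such a sequence without randomness, we iterate one map that divides the number of entries by $4$ and multiplies a small $\delta_H$ by at least $4$. The lossless expanders used in \cite{CDL} would supply such a map directly. We show that the classical expanders are enough.

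\subsection{Compression}

\begin{fact}[\cite{Mar,GG}, see {\cite[Construction 8.1 and Theorem 8.2]{HLW}}]\label{fact:margulis}
Consider the $8$-regular multigraph on $(\mathbb{Z}/q\mathbb{Z})^2$ in which $(a,b)$ is joined to $(a\pm2b,b)$, $(a\pm(2b+1),b)$, $(a,b\pm2a)$ and $(a,b\pm(2a+1))$. For every $q$, its adjacency matrix $M_q$ has norm at most $5\sqrt2$ on the orthogonal complement of the constant functions.
\end{fact}

Put $\eps=2^{-30}$ and $\Delta=8^{200}$, so that $(5\sqrt2)^{200}\leq\eps\Delta/4$ and $1/\Delta\leq\eps^2/4$. Fix once and for all a tuple $W$ as in Proposition \ref{prop:random}, on $\Delta$ letters and with $4^t=\eps\Delta$. It has $2\sqrt{\eps\Delta}\cdot2^{11}\sqrt\Delta=\Delta/8$ words, and we let $D\geq1$ bound their lengths. As $W$ is a single finite object, it can be built into the algorithm.

\begin{lem}\label{lem:compression}
Let $n=4^i\Delta$ with $i\geq1$. There is an explicit tuple $\Upsilon_n$ of $n/4$ words in $n$ letters, each of length at most $D$, such that for all groups $H\leq G$ and all $\vec g\in G^n$,
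\[
\delta_H(\vec g)\leq 1/\Delta\quad\Longrightarrow\quad\delta_H(\Upsilon_n(\vec g))\geq4\,\delta_H(\vec g).
\]
\end{lem}

\begin{proof}
Let $N=4^i$. Take the $\Delta$-regular bipartite multigraph with $N$ vertices on each side whose biadjacency matrix is $(M_{2^i})^{200}$. Label its $n$ edges by the $n$ letters. At each of the $2N$ vertices, evaluate $W$ on the $\Delta$ incident letters, in some fixed order. The resulting $2N\cdot\Delta/8=n/4$ words form $\Upsilon_n$.

Put $\rho=\delta_H(\vec g)$, and mark the $\rho n$ edges whose entry in $\vec g$ is outside $H$. Call a vertex \emph{heavy} if it meets more than $\eps\Delta$ marked edges. The sets $U,V$ of heavy vertices on the two sides have size at most $\rho N/\eps$. Split their indicator functions into a constant part and a part orthogonal to the constants. Fact \ref{fact:margulis} then bounds the number of edges between $U$ and $V$ by
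\[
\frac{\Delta|U||V|}{N}+\frac{\eps\Delta}4\sqrt{|U||V|}\leq\rho n\Big(\frac{\rho}{\eps^2}+\frac14\Big)\leq\frac{\rho n}2.
\]
So at least $\rho n/2$ marked edges have an endpoint that is not heavy. It follows that at least $\rho N/(2\eps)$ of the $2N$ vertices meet between $1$ and $\eps\Delta$ marked edges. At each of them, at least $1/64$ of the values of $W$ are outside $H$. Hence $\delta_H(\Upsilon_n(\vec g))\geq\rho/(256\eps)\geq4\rho$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
If $k\leq\Delta$, let $A$ be the generators themselves; then $\delta(A;G)\geq1/\Delta$. Otherwise let $T$ be minimal with $4^T\Delta\geq k$. Let $B_T$ be the tuple of generators, padded by identities to $4^T\Delta<4k$ entries, and put $B_{i-1}=\Upsilon_{4^i\Delta}(B_i)$ for $i=T,\dots,1$. Define
\[
A=\Dbl(B_0,\mathbf 1,B_1,\mathbf 1,\dots,\mathbf 1,B_T),
\]
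where each $\mathbf 1$ is a tuple of identities of the appropriate size. Then $|A|=2|B_T|<8k$. Since $T\leq\log_4k$, the words have length at most $(T+1)D^T={\rm poly}(k)$ and can be written down in polynomial time.

Let $H\lneq G$ and $\rho_i=\delta_H(B_i)$, so that $\rho_T>0$. By Lemma \ref{lem:compression}, $\rho_{i-1}\geq4\rho_i$ whenever $\rho_i<1/\Delta$. A positive $\rho_0$ is at least $1/\Delta$, because $|B_0|=\Delta$. So there is a largest $j$ with $\rho_j\geq1/\Delta$, and $\rho_i\leq4^{j-i}\rho_j$ for all $i>j$. By Lemma \ref{lem:doubling},
\[
\delta_H(A)\geq\frac12\Big(\rho_j-\frac{\rho_j}3\Big)\geq\frac1{3\Delta}.\qedhere
\]
\end{proof}

\section{Open Problems}\label{sec:open}

The words in Theorem \ref{thm:linear} are short but random. Those in Theorem \ref{thm:explicit} are explicit, but they are long and our bound on their detection probability is tiny.

\begin{problem}
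Is there an explicit good universal code with $L(A)=O(k)$?
\end{problem}

Our constants are far from those of random linear codes, so the following question from \cite{CDL} is left open.

\begin{problem}
Can universal codes attain the binary Gilbert--Varshamov bound?
\end{problem}

\end{document}
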